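\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\title{Failure of Fatou's theorem\\ for invariant approach regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{abstract}
We prove that Fatou's theorem fails for the approach regions defined by the Kobayashi, Carath\'eodory, Bergman and K\"ahler--Einstein distances, on suitable smoothly bounded pseudoconvex domains in $\C^n$, $n\geq2$. For the first two distances it fails even for bounded functions.
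\end{abstract}

\maketitle

\section{Introduction}

Fatou's theorem says that a function in a Hardy space $H^p$ of the unit disc has nontangential limits almost everywhere. In several variables larger approach regions are allowed, as shown by Kor\'anyi \cite{Kor} on the ball and by Stein \cite{Ste} on every smoothly bounded domain. Stein's regions do not detect the degeneracy of the Levi form. Regions adapted to it are known on pseudoconvex domains of finite type in $\C^2$ \cite{NSW} and on convex domains of finite type \cite{DF} (see also \cite{HS,Min} for their sharpness).

There is a natural candidate for the right regions on a general smoothly bounded domain $\Omega$. Let $\nu_\zeta$ be the inner unit normal at $\zeta\in\partial\Omega$, and let $d$ be a biholomorphically invariant distance. Put
\[
\A^d_\alpha(\zeta)=\{z\in\Omega\colon d(z,\zeta+t\nu_\zeta)<\alpha\text{ for some }0<t<t_0\}\qquad(\alpha>0),
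\]
where $t_0$ is a small constant whose value will not matter. For the Kobayashi distance $d_K$ on a strongly pseudoconvex domain, these regions are comparable to those of Kor\'anyi and Stein \cite{Ala}. Krantz \cite{Kra87,Kra91} proposed the Kobayashi metric as the basis of a Fatou theory valid on all domains, and proved limit theorems under additional hypotheses. At the end of \cite{Kra07} he observes that these hypotheses are hard to verify and that a general theory is still missing, and he argues that invariant metrics should provide it.

In this note we show that the resulting question, whether Fatou's theorem holds for the regions $\A^d_\alpha$ on every smoothly bounded domain, has a negative answer. This is so even for pseudoconvex domains in $\C^2$. Boundary sets are always measured by the surface measure $\sigma$.

\begin{thm}\label{thm:bounded}
For every $n\geq2$ there are a smoothly bounded pseudoconvex domain $\Omega\subset\C^n$, a bounded holomorphic function $f$ on $\Omega$, and a set $E\subset\partial\Omega$ of positive measure such that
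\[
\lim_{\A^{d_K}_\alpha(\zeta)\ni z\to\zeta}f(z)
\]
exists for no $\zeta\in E$ and no $\alpha>0$.
\end{thm}

The same then holds for the Carath\'eodory distance $d_C\leq d_K$. One may try to rescue the $H^p$ theory by using the Lempert function $d_L\geq d_K$, the Bergman distance $d_B$, or the K\"ahler--Einstein distance $d_E$. Our second result excludes all of them at once.

\begin{thm}\label{thm:hardy}
For every $n\geq2$ and $0<p<\infty$ there are a smoothly bounded pseudoconvex domain $\Omega\subset\C^n$, a function $f\in H^p(\Omega)$, a set $E\subset\partial\Omega$ of positive measure, and $\alpha_0\geq0$ such that
\[
\limsup_{\A^{d}_\alpha(\zeta)\ni z\to\zeta}|f(z)|=\infty
\qquad\forall\zeta\in E,\quad\forall\alpha>\alpha_0,\quad\forall d\in\{d_C,d_K,d_L,d_B,d_E\}.
\]
If $p\leq2$, one can take $\alpha_0=0$.
\end{thm}

These domains are of infinite type. In dimension three, the maximal inequality that usually accompanies Fatou's theorem breaks down already in finite type.

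\begin{thm}\label{thm:finite}
On the pseudoconvex domain of finite type
\[
\{(z_1,z_2,w)\in\C^3\colon |w|^2+|z_1z_2|^2+|z_1|^6+|z_2|^6<1\},
\]
the maximal operator $M_\alpha f(\zeta)=\sup\{|f(z)|\colon z\in\A^{d_K}_\alpha(\zeta)\}$ is unbounded from $H^p$ to $L^{p,\infty}(\sigma)$ for every $0<p<\infty$ and every $\alpha>0$.
\end{thm}

To prove the first two theorems we transplant rescaled copies of a model to the points of a fine lattice in the boundary. We do this infinitely many times, with amplitudes so small that each generation is invisible at the depth where the previous one operates. For Theorem \ref{thm:bounded} the model approximates $\{\real t+\log|x|<0\}\subset\C^2$. This domain contains the line $x=0$, along which one travels at no Kobayashi cost. For Theorem \ref{thm:hardy} the model is built over a long annulus. There the circles $|x|=e^{-Y}$ and $|x|=e^{-\lambda Y}$ stay at bounded hyperbolic distance as $Y\to\infty$, although they enclose very different areas.

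We add some comments.
\begin{enumerate}
\item Theorem \ref{thm:bounded} also rules out a local theorem of Calder\'on type for Kobayashi regions, which is the other half of the program in \cite{Kra07}: boundedness in these regions does not imply convergence almost everywhere.
\item All our domains have a smooth plurisubharmonic defining function.
\item Building Hartogs domains from infinitely many small subharmonic pieces is a classical device, see, e.g., \cite{Sib,Mat}. Analytic discs that make the Kobayashi metric small in the normal direction appear in \cite{FL} and in Edigarian's recent example \cite{Edi} of a smoothly bounded pseudoconvex domain in $\C^3$ that is not Kobayashi complete. Peak functions placed on finer and finer nets were used to destroy boundary limits in \cite{HS}. The polynomial in Theorem \ref{thm:finite} is Herbort's \cite{Her}.
\item We do not know whether Fatou's theorem holds for \emph{bounded} functions and the regions defined by $d_L$, $d_B$ or $d_E$. Nor do we know whether one can take $\alpha_0=0$ in Theorem \ref{thm:hardy} when $p>2$.
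\end{enumerate}

Section \ref{sec:basics} fixes the notation and introduces our domains. Section \ref{sec:prelim} contains some lemmas and the inductive scheme shared by the two constructions. The theorems are proved in Sections \ref{sec:bounded}, \ref{sec:hardy} and \ref{sec:finite}.

\section{Invariant distances and Hartogs domains}\label{sec:basics}

We write $D(a,r)$ for an open disc in $\C$, $\D$ for the unit disc, and $|S|$ for the area of $S\subset\C$. The Poincar\'e distance from $0$ to $\xi\in\D$ is $\artanh|\xi|$.

Let $\Omega$ be smoothly bounded and pseudoconvex. The Lempert function $d_L(z,z')$ is the infimum of the Poincar\'e distances between points $\xi,\xi'$ that some holomorphic map $\D\to\Omega$ sends to $z,z'$. The Kobayashi distance is the largest distance not exceeding $d_L$, and $d_C\leq d_K\leq d_L$. The distance $d_E$ is that of the complete K\"ahler--Einstein metric with Ricci curvature $-1$ \cite{CY}. If $\varrho$ is a defining function, $H^p(\Omega)$ is the space of holomorphic functions such that
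\[
\|f\|_{H^p}^p=\sup_{0<\eps<\eps_0}\int_{\{\varrho=-\eps\}}|f|^p\,d\sigma<\infty .
\]

We use coordinates $(x,y,w)\in\C\times\C^{n-2}\times\C$. The variable $y$ plays a passive role, and is absent if $n=2$. Fix a smooth convex function $\kappa\geq0$ on $\R$ that vanishes exactly on $(-\infty,2]$ and satisfies $\kappa(4)=1$. Given a smooth subharmonic function $\varphi\geq0$ on $\C$, let
\[
\Omega_\varphi=\{\varrho<0\},\qquad \varrho=|w|^2e^{2\varphi(x)}+\kappa(|x|^2+|y|^2)-1 .
\]
The function $\varrho$ is plurisubharmonic. Its differential does not vanish on $\{\varrho=0\}$: differentiate in $w$ if $w\neq0$, and use $\kappa'(4)>0$ otherwise. Thus $\Omega_\varphi$ is a smoothly bounded pseudoconvex domain. It is contained in the convex domain $\Omega_0$, on which $|x|,|y|<2$ and $|w|<1$.

The function
\[
h=\log|w|+\varphi(x)
\]
is negative on $\Omega_\varphi$, and it is a local defining function for the part of the boundary where $|x|,|y|<1$. For $X\subset\D$ we put
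\[
\widehat X=\{(x,y,w)\in\partial\Omega_\varphi\colon x\in X,\ |y|<1/2\}.
\]
If $|X|>0$, then $\sigma(\widehat X)>0$. For every $\zeta\in\widehat X$ there is $c_\zeta>0$ such that
\begin{equation}\label{eq:normal}
h(\zeta+t\nu_\zeta)\leq-c_\zeta t\qquad\text{for all small }t>0 .
\end{equation}

\begin{lem}\label{lem:lacunary}
Let $q\geq1$, let $F_k$ be polynomials, and let $N_k$ be positive integers with $N_{k+1}\geq2N_k$. Suppose that $f=\sum_kF_k(x)w^{N_k}$ converges locally uniformly on $\Omega_\varphi$, and that
\[
\int_{|x|<2}\Big(\sum_k|F_k|^2e^{-2N_k\varphi}\Big)^q\,dA<\infty .
\]
Then $f\in H^{2q}(\Omega_\varphi)$.
\end{lem}

\begin{proof}
Up to a null set, a level set of $\varrho$ is parametrized by $x$, $y$ and $\theta=\arg w$. By the coarea formula its surface measure has density $\frac12|\nabla\varrho|e^{-2\varphi}$ in these coordinates, and this is uniformly bounded. Integrate first in $\theta$, using $|w|<e^{-\varphi}$ and Zygmund's inequality for lacunary series \cite[Chapter V, Theorem 8.20]{Zyg}:
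\[
\int_0^{2\pi}\Big|\sum_ka_ke^{iN_k\theta}\Big|^{2q}d\theta\leq C_q\Big(\sum_k|a_k|^2\Big)^q .\qedhere
\]
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{A comparison lemma}

The Bergman and K\"ahler--Einstein metrics need not decrease under holomorphic maps. The following substitute will suffice. We denote by $\mathcal K_\Omega(z)$ the Bergman kernel on the diagonal.

\begin{lem}\label{lem:metrics}
Let $\Omega\subset\C^n$ be smoothly bounded and pseudoconvex, $\iota\colon\D^n\to\Omega$ holomorphic and injective, $\Sigma\subset\D^n$ compact, and $c>0$. There is a constant $C$, depending only on $n$, $\Sigma$ and $c$, with the following properties.
\begin{itemize}
\item[i.] If $(\mathcal K_\Omega\circ\iota)\,|\det\iota'|^2\geq c$ on $\Sigma$, then the pullback by $\iota$ of the Bergman metric is at most $C$ times the Euclidean metric on $\Sigma$.
\item[ii.] If $|\det(u\circ\iota)'|\geq c$ on $\Sigma$ for some holomorphic map $u\colon\Omega\to\D^n$, then the same is true of the K\"ahler--Einstein metric.
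\end{itemize}
\end{lem}

\begin{proof}
Let $v\in\Sigma$, $z=\iota(v)$ and $V\in\C^n$. The squared Bergman length of $\iota'(v)V$ is the supremum of $|(g\circ\iota)'(v)V|^2/\mathcal K_\Omega(z)$ over all holomorphic $g$ with $g(z)=0$ and $\|g\|_{L^2(\Omega)}\leq1$. For such $g$, the function $(g\circ\iota)\det\iota'$ vanishes at $v$ and has norm at most $1$ in $L^2(\D^n)$. The Cauchy estimates give $|(g\circ\iota)'(v)V|\,|\det\iota'(v)|\leq C|V|$, which proves i.

For ii we use two forms of the Schwarz lemma. By Yau's \cite{Yau}, a holomorphic function with values in $\D$ on a complete K\"ahler $n$-manifold with Ricci curvature $\geq-1$ has gradient at most $C_n$. Hence the pullback of the K\"ahler--Einstein metric dominates a fixed multiple of $|(u\circ\iota)'V|^2$. On $\Sigma$ the matrix $(u\circ\iota)'$ is bounded and has determinant bounded below, so the eigenvalues of the pullback are bounded below. By the Schwarz lemma for volume forms \cite[Chapter II]{Kob}, a holomorphic map from $\D^n$ to a K\"ahler--Einstein $n$-manifold with Ricci curvature $-1$ pulls the volume form back to at most $C_n$ times the Poincar\'e volume form. So the product of the eigenvalues is bounded above on $\Sigma$, and hence each of them is.
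\end{proof}

\subsection{Logarithmic weights}

For $\eta>0$, let $\chi_\eta$ be the convolution of $\max(t,0)$ with an even smooth probability density that is positive exactly on $(-\eta,\eta)$. Then $\chi_\eta$ is smooth, convex and nondecreasing, and $\chi_\eta(t)\geq\max(t,0)$, with equality if and only if $|t|\geq\eta$.

\begin{dfn}
A \emph{weight} is a finite sum
\[
\psi(x)=\sum_j\eps_j\,\chi_{\eta_j}\Big(\log\frac{|x-a_j|}{s_j}\Big),
\]
where $a_j\in\C$, $s_j,\eta_j>0$, and the coefficients $\eps_j$ are positive rationals. Its \emph{wall} is the union of the closed annuli $\{e^{-\eta_j}s_j\leq|x-a_j|\leq e^{\eta_j}s_j\}$.
\end{dfn}

A weight is smooth, nonnegative and subharmonic, and it is harmonic off its wall. If $U$ is a connected open set disjoint from the wall, we put
\[
\psi^U(x)=\sum_{j\colon|\cdot-a_j|>s_j\text{ on }U}\eps_j\log\frac{|x-a_j|}{s_j}.
\]
Comparing term by term, we see that $\psi^U\leq\psi$ on $\C$, with equality on $\overline U$. \emph{If all the numbers $N\eps_j$ are integers, then $e^{N\psi^U}$ is the modulus of a polynomial.} This is our source of holomorphic functions.

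\subsection{The inductive scheme}

We start from $\varphi_0=0$, $Z_0=\emptyset$ and $N_0=1$. At step $k\geq1$ we will choose a scale $r_k>0$, a weight $\varphi_k-\varphi_{k-1}$, a compact set $Z_k\supset Z_{k-1}$ containing the wall of $\varphi_k$, an integer $N_k$, and a polynomial $F_k$. We write
\[
O_k=\D\setminus Z_k,\qquad f_k=F_k(x)w^{N_k},\qquad b_k=|F_k|e^{-N_k\varphi_k},
\]
and we impose the following conditions.
\begin{itemize}
\item[(S1)] $r_k\leq1/(10k)$; the Lipschitz constant of $f_1+\dots+f_{k-1}$ on $\Omega_0$ is at most $1/(kr_k)$; and the set of $x\in O_{k-1}$ with $D(x,10kr_k)\not\subset O_{k-1}$ has area at most $2^{-k}$.
\item[(S2)] $|Z_k\setminus Z_{k-1}|\leq2^{-k}$.
\item[(S3)] On $\{|x|\leq k+2\}$, the function $\varphi_k-\varphi_{k-1}$ and its partial derivatives of order at most $k$ are bounded by $2^{-k-1}/N_{k-1}$.
\item[(S4)] $N_k\geq2N_{k-1}$ and $e^{-N_k/N_{k-1}}\sup_{|x|\leq2}b_k\leq2^{-k}$.
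\end{itemize}
Notice that (S1) holds as soon as $r_k$ is small enough.

By (S3), $\varphi=\lim_k\varphi_k$ is smooth, nonnegative and subharmonic, and
\begin{equation}\label{eq:tail}
0\leq\varphi-\varphi_k\leq1/N_k,\qquad|\nabla\varphi_k|\leq1\qquad(|x|\leq2).
\end{equation}
Our domain will be $\Omega=\Omega_\varphi$. By (S1), (S2) and the Borel--Cantelli lemma, the set
\[
X=\{x\in\D\colon D(x,10kr_k)\subset O_{k-1}\text{ for all large }k\}
\]
has area at least $\pi-1$.

\begin{lem}\label{lem:scheme}
The series $f=\sum_kf_k$ converges locally uniformly on $\Omega$. Suppose that, for infinitely many $k$, we are given points $P_k,Q_k\in\Omega\cap\{h\leq-1/N_k\}$ with $|P_k-Q_k|=O(r_k)$. Then, along these $k$,
\[
f(P_k)-f(Q_k)=f_k(P_k)-f_k(Q_k)+o(1).
\]
\end{lem}

\begin{proof}
Since $\varphi_j\leq\varphi$, we have $|f_j|\leq b_je^{N_jh}$. By (S4), it follows that $|f_j|\leq2^{-j}$ on $\Omega\cap\{h\leq-1/N_k\}$ whenever $j>k$. This gives the convergence and disposes of the terms with $j>k$. The terms with $j<k$ contribute $O(1/k)$ by (S1).
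\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

\subsection{The construction}

We describe step $k$, omitting the index $k$ from the auxiliary objects and writing $\chi=\chi_1$. Choose $r=r_k$ as in (S1). Let $A$ be the set of points $a\in r\Z[i]$ with $D(a,r)\subset O_{k-1}$, and let $J$ be its cardinality, which is positive by (S1) and (S2). Choose $\delta>0$ with
\[
\sqrt\delta\leq r/4,\qquad J\sqrt\delta\leq2^{-k},
\]
and put $L=2kJ\log(2e/\delta)$ and $s=\delta e^{-L-1}$. Define
\[
\Psi(x)=\sum_{a\in A}\Big[\chi\Big(\log\frac{|x-a|}{s}\Big)+\chi\Big(\log\frac{|x-a|}{\delta}\Big)\Big],\qquad
Z_k=Z_{k-1}\cup\bigcup_{a\in A}\overline{D(a,\sqrt\delta)} .
\]
The new discs are pairwise disjoint, lie in $O_{k-1}$, and contain the wall of $\Psi$. Their total area is $\pi J\delta\leq2^{-k}$, so (S2) holds.

Let $M=\max_{\overline\D}\Psi$. We set $\varphi_k=\varphi_{k-1}+\Psi/N$, where $N=N_k\geq2N_{k-1}$ is a multiple of $N_{k-1}$ so large that (S3) holds and
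\begin{equation}\label{eq:N}
N\geq k(M+2)/r,\qquad 2e^{-N/N_{k-1}}\leq2^{-k}.
\end{equation}
By induction, all coefficients of $\varphi_k$ are multiples of $1/N$.

For $a\in A$, the annulus $U_a=\{es<|x-a|<\delta/e\}$ does not meet the wall of $\varphi_k$. Let $F_a$ be a polynomial with $|F_a|=\exp(N\varphi_k^{U_a})$. It vanishes at every point of $A$. The term $\chi(\log(|x-a|/\delta))$ does not contribute to $\varphi_k^{U_a}$, and therefore
\begin{equation}\label{eq:peak}
|F_a|e^{-N\varphi_k}\leq\min\Big(1,\frac{\delta}{|x-a|}\Big)\ \text{ on }\C,\qquad |F_a|e^{-N\varphi_k}=1\ \text{ on }U_a .
\end{equation}
Put $F_k=\sum_{a\in A}F_a$. By \eqref{eq:peak}, $b_k\leq1_{Z_k\setminus Z_{k-1}}+2^{-k}$. Together with \eqref{eq:N}, this gives (S4) and completes the step. It also shows that $\sum_kb_k\leq2$, so the function $f$ of Lemma \ref{lem:scheme} satisfies $|f|\leq2$ on $\Omega$.

We record two estimates for $\Psi$. Let $M_a$ be its maximum on $\{|x-a|\leq\delta/e\}$. We have $M\leq J\log(2/s)+J\log(2/\delta)$, while $\Psi\geq J\log(\delta/(es))$ on the circle $|x-a|=\delta/e$. Hence
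\begin{equation}\label{eq:M}
0\leq M-M_a\leq L/k .
\end{equation}
On $\{|x-a|\leq\delta/e\}$, the sum of the terms of $\Psi$ centered at the other points of $A$ has oscillation at most $8J\delta/r\leq1$. Of the two terms centered at $a$, the second vanishes there and the first has maximum $L$. Thus
\begin{equation}\label{eq:well}
\Big|\Psi(x)-M_a+L-\chi\Big(\log\frac{|x-a|}{s}\Big)\Big|\leq1\qquad(|x-a|\leq\delta/e).
\end{equation}

\subsection{A chain of three discs}

Let $E=\widehat X$. Fix $\zeta\in E$, $\alpha>0$ and $0<\beta<\tanh\alpha$, and let $k$ be large.

By \eqref{eq:tail}, the function $N(\log|w|+\varphi_{k-1}(x))$ is at least $-M-1$ at $\zeta$. By \eqref{eq:normal} and \eqref{eq:N}, it is at most $-c_\zeta k(M+2)$ at $\zeta+r\nu_\zeta$. It therefore takes the value $t_1=-M-2$ at some point $P=(x_1,y_1,w_1)$ of the inner normal with $|P-\zeta|\leq r$.

Pick $a\in r\Z[i]$ with $|a-x_1|<r$. By the definition of $X$, the disc $V=D(x_1,kr)$ lies in $O_{k-1}$, and so $a\in A$. Let $\Phi$ be holomorphic on $V$ with $\real\Phi=\varphi_{k-1}$, and consider
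\[
T(x,t)=\big(x,\ y_1,\ \exp(t/N-\Phi(x))\big).
\]
We normalize the imaginary part of $\Phi$ so that $T(x_1,t_1)=P$. By \eqref{eq:tail},
\begin{equation}\label{eq:T}
Nh(T(x,t))\leq\real t+\Psi(x)+1 .
\end{equation}
So $T$ maps the set $\{(x,t)\in V\times\C\colon\real t+\Psi(x)<-1\}$ into $\Omega$.

Put $t_2=-M_a-2$. \emph{This set contains the three discs}
\[
V\times\{t_1\},\qquad\{a\}\times D(t_2,L),\qquad D(a,\delta/e)\times\{t_2\}.
\]
For the first and the third this is clear from the definitions of $M$ and $M_a$. For the second, \eqref{eq:well} gives $\Psi(a)\leq M_a-L+1$. Let
\[
Q=T(a,t_2),\qquad Q'=T(a+\beta\delta/e,\,t_2).
\]
Since $|a-x_1|<r$ and $|t_1-t_2|\leq L/k$ by \eqref{eq:M}, the three discs yield
\[
d_K(P,Q)\leq2\artanh(1/k),\qquad d_K(Q,Q')\leq\artanh\beta<\alpha .
\]
Hence $Q,Q'\in\A_\alpha^{d_K}(\zeta)$ for large $k$. Both points are within $O(r)$ of $\zeta$, because $|\Phi'|\leq1$ and $|t_1-t_2|/N\leq r$. Both satisfy $h\leq-1/N$, by \eqref{eq:T}.

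It remains to evaluate $f_k$. We have $f_k(Q)=0$, since $F_k(a)=0$. For large $k$ the point $a+\beta\delta/e$ belongs to $U_a$, and there $\Psi\geq M_a+\log\beta-1$ by \eqref{eq:well}. By \eqref{eq:peak},
\[
|f_k(Q')|\geq\exp\big(t_2+\Psi(a+\beta\delta/e)\big)-2^{-k}\geq e^{-3}\beta-2^{-k}.
\]
Lemma \ref{lem:scheme} now gives $\liminf_k|f(Q')-f(Q)|\geq e^{-3}\beta$. Thus $f$ has no limit at $\zeta$ within $\A^{d_K}_\alpha(\zeta)$. \qed

\section{Proof of Theorem \ref{thm:hardy}}\label{sec:hardy}

Let $q=\lceil p/2\rceil$ and $m=q+2$. We will construct $f\in H^{2q}\subset H^p$. In this section $c$ and $C$ denote positive constants depending only on $n$ and $q$.

\subsection{The model}

Given $\lambda\in(q,q+1]$ and $Y\geq2$, put
\[
U=\{e^{-mY}<|x|<1\},\qquad
\Gamma=\{e^{-Y-1}<|x|<e^{-Y}\}+4\Z[i],\qquad
g(x)=Y\Big(\frac{e^{-\lambda Y}}{|x|}\Big)^{1/q}.
\]
Let $G$ be the $4\Z[i]$-periodic extension of $g^21_{\overline U}$. Denote by $\beta$ and $\gamma$ the mean values of the periodic functions $1_\Gamma$ and $(1+G)^q-1$. Since $(1+G)^q-1\leq2^q(G+G^q)$ and $\int_U|x|^{-2}dA=2\pi mY$, we have
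\[
\beta=\frac{\pi(1-e^{-2})}{16}\,e^{-2Y},\qquad0<\gamma\leq CY^{2q+1}e^{-2\lambda Y/q}.
\]
For fixed $\lambda>q$, the ratio $\gamma/\beta$ tends to $0$ as $Y\to\infty$.

For $j=1,2,\dots$, take $\lambda=q+1/j$ and $Y\geq j^2+1$ so large that $\gamma\leq2^{-j}\beta$, and list this pair $\lceil1/\beta\rceil$ times in a row. We obtain a sequence $(\lambda_k,Y_k)$ such that
\begin{equation}\label{eq:parameters}
\sum_k\beta_k=\infty,\qquad\sum_k\gamma_k<\infty,\qquad\lambda_k\to q,\qquad(\lambda_k-1)Y_k\to\infty .
\end{equation}

\subsection{The construction}

Step $k$ uses the model with parameters $(\lambda_k,Y_k)$. Again we omit the index $k$ where possible. We write $S_k=1+b_1^2+\dots+b_k^2$ and $X_k=r_k\Gamma_k$.

\emph{Choice of the scale.} If a bounded periodic function is composed with $x\mapsto x/r$, it converges weakly to its mean value as $r\to0$. We can therefore choose $r=r_k$ satisfying (S1) and
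\begin{gather}
|\D\setminus(X_j\cup\dots\cup X_k)|\leq(1-\beta/2)\,|\D\setminus(X_j\cup\dots\cup X_{k-1})|\qquad(1\leq j\leq k),\label{eq:cover}\\
\int_{|x|<2}S_{k-1}^q\,(1+G(x/r))^q\,dA<(1+2\gamma)\int_{|x|<2}S_{k-1}^q\,dA .\label{eq:mean}
\end{gather}

\emph{Choice of the weight.} Let $A$ be the set of $a\in4r\Z[i]$ with $D(a,2r)\subset O_{k-1}$. For $a\in A$, write $x_a=(x-a)/r$ and $U_a=a+rU$. Put
\[
\varphi_k=\varphi_{k-1}+\frac1K\sum_{a\in A}\Big[\chi_\eta(\log|x_a|+mY+\eta)+(2q-1)\chi_\eta(\log|x_a|-\eta)\Big],
\]
and let $Z_k$ be the wall of $\varphi_k$. The new part of the wall consists of the annuli
\[
e^{-mY-2\eta}\leq|x_a|\leq e^{-mY}\qquad\text{and}\qquad1\leq|x_a|\leq e^{2\eta}.
\]
We take $\eta\leq1/4$ so small that (S2) holds. Then we take for $K=K_k$ a multiple of $qK_{k-1}$ (with $K_0=1$) so large that (S3) holds and $K\geq kmY$.

The annulus $U_a$ does not meet $Z_k$, and the function
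\[
\Delta_a=\varphi_k-\varphi_k^{U_a}\geq0
\]
vanishes exactly on $\overline{U_a}$. Since $D(a,2r)$ meets no older wall, the only pole of $\varphi_k^{U_a}$ in this disc is $a$. So
\[
\varphi_k^{U_a}=\frac1K\log|x_a|+\real\Phi_a\qquad\text{on }D(a,2r),
\]
with $\Phi_a$ holomorphic.

\emph{Auxiliary functions.} Let $W_a$ be a polynomial with $|W_a|=\exp(K\varphi_k^{U_a})$; it vanishes at $a$. For every integer $0\leq j\leq K/Y$, choose a polynomial $R_{a,j}$ such that
\begin{equation}\label{eq:R}
|R_{a,j}e^{-j\Phi_a}-1|\leq1/(2k)\qquad\text{on }\overline{D(a,r)}.
\end{equation}
For integers $\mu\geq1$, put
\[
u_{a,\mu,j}=W_a(x)^\mu R_{a,j}(x)\,w^{\mu K+j},\qquad B_{a,\mu,j}=e^{-\mu K\Delta_a}|R_{a,j}|e^{-j\varphi_k}.
\]
Then $|u_{a,\mu,j}|=B_{a,\mu,j}\,(|w|e^{\varphi_k})^{\mu K+j}$. On $\overline{U_a}$ we have $1\leq|x_a|^{-j/K}\leq e^m$, and hence
\begin{equation}\label{eq:B}
1/2\leq B_{a,\mu,j}\leq2e^m\qquad\text{on }\overline{U_a}.
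\end{equation}
The functions $B_{a,\mu,j}$ are continuous and $O(|x-a|)$ near $a$. Off $\overline{U_a}$ they decrease to $0$ as $\mu\to\infty$. By compactness and dominated convergence, for all large $\mu$ and all $a$ and $j$,
\begin{equation}\label{eq:test}
\sup_{|x|\leq2}B_{a,\mu,j}<3e^m,\qquad\int_{|x|<2}\frac{B_{a,\mu,j}^2}{|x-a|^2}\,dA\leq10\pi me^{2m}\,Y .
\end{equation}

\emph{Choice of the frequency.} We take $N=N_k=lK+K/q$, where $l$ is a large integer. There is a polynomial $F_a$ with
\[
|F_a|=g(x_a)\exp(N\varphi_k^{U_a}).
\]
Indeed, on the right hand side $|x-a|$ has exponent $N/K-1/q=l$. For $a'\in A\setminus\{a\}$, the exponent of $|x-a'|$ is $2qN/K=2ql+2$. The older factors have integer exponents because $K_{k-1}$ divides $N$. We set $F_k=\sum_{a\in A}F_a$, so that
\[
b_k\leq\sum_{a\in A}g(x_a)e^{-N\Delta_a}.
\]
The terms of this sum are continuous, and they decrease to $g(x_a)1_{\overline{U_a}}$ as $l\to\infty$. The square of the limiting sum is at most $G(x/r)$, and $S_{k-1}+G\leq S_{k-1}(1+G)$. By \eqref{eq:mean}, dominated convergence and Dini's theorem, for $l$ large we have (S4) and
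\begin{gather}
\int_{|x|<2}S_k^q\,dA\leq(1+2\gamma)\int_{|x|<2}S_{k-1}^q\,dA,\label{eq:growth}\\
\sum_{a'\neq a}g(x_{a'})e^{-N\Delta_{a'}}\leq1\quad\text{on }\overline{U_a}\qquad(a\in A).\label{eq:others}
\end{gather}
We also require that $l\geq k$, that $N\geq ke^Y/r$, and that \eqref{eq:test} holds for all $\mu>l$. This completes the step.

By \eqref{eq:parameters} and \eqref{eq:growth}, the integrals of $S_k^q$ are bounded. Lemma \ref{lem:lacunary} shows that $f=\sum_kf_k$ belongs to $H^{2q}(\Omega)$. By \eqref{eq:parameters} and \eqref{eq:cover}, almost every point of $\D$ lies in infinitely many of the sets $X_k$. Let $X'$ be the set of points of $X$ with this property. Then $E=\widehat{X'}$ has positive measure.

\subsection{Embedded polydiscs}

Fix $\zeta\in E$. From now on $k$ tends to infinity through the indices such that the $x$-coordinate of $\zeta$ lies in $X_k$. This coordinate satisfies $e^{-Y-1}<|x_a|<e^{-Y}$ for some $a\in4r\Z[i]$, and $a\in A$ for large $k$ by the definition of $X$.

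The function $N(\log|w|+\varphi_k(x))$ is at least $-1$ at $\zeta$. By \eqref{eq:normal}, it takes the value $-3$ at a point $P=(x_1,y_1,w_1)$ of the inner normal with
\[
|P-\zeta|\leq\frac{3}{c_\zeta N}\leq\frac{3re^{-Y}}{c_\zeta k}.
\]
For large $k$ we thus have $|y_1|<3/4$ and $e^{-Y-2}<|x_1-a|/r<e^{-Y+1}$.

Let $\Lambda(\xi)=\frac{mY}{2}(\xi-1)+i\arg(x_1-a)$. For $(\xi,\omega,\tau)\in\D\times\D^{n-2}\times\D$, define $\iota(\xi,\omega,\tau)=(x,y,w)$ by
\[
x=a+re^{\Lambda(\xi)},\qquad y=y_1+\frac{\omega}{4n},\qquad
w=\exp\Big(\frac{\tau-3}{N}-\frac{\Lambda(\xi)}{K}-\Phi_a(x)+i\theta\Big),
\]
where $\theta\in\R$ is fixed below. Then $x\in U_a$, $|y|<1$, and
\begin{equation}\label{eq:depth}
N(\log|w|+\varphi_k(x))=\real\tau-3 .
\end{equation}
By \eqref{eq:tail}, $\iota$ maps $\D^n$ into $\Omega\cap\{h\leq-1/N\}$.

\emph{The map $\iota$ is injective.} Suppose that $\iota(\xi,\omega,\tau)=\iota(\xi',\omega',\tau')$. Then $\omega=\omega'$, and $\Lambda(\xi)-\Lambda(\xi')=2\pi ij$ for an integer $j$ with $2\pi|j|<mY\leq K$. The number $(\tau-\tau')/N-2\pi ij/K$ lies in $2\pi i\Z$ and has modulus less than $3$, so it vanishes. Thus $2\pi|j|<2K/N\leq2$. It follows that $j=0$, $\xi=\xi'$ and $\tau=\tau'$.

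For a suitable $\theta$ we have $P=\iota(\xi_1,0,0)$, where $\xi_1=1-2/m+O(1/Y)$ is real. Let
\[
Q=\iota(\xi_2,0,0),\qquad\xi_2=1-2\lambda/m,
\]
so that $|x_a|=e^{-\lambda Y}$ at $Q$. For large $k$, both $(\xi_1,0,0)$ and $(\xi_2,0,0)$ lie on the fixed segment
\[
\Sigma=\{(\xi,0,0)\colon-1+1/m\leq\xi\leq1-1/m\}.
\]
Along $\iota(\Sigma)$ the coordinate $x$ runs through part of a radius of $D(a,r)$, and $|dw|=|w|\,|\nabla\varphi_k|\,|dx|\leq|dx|$. Hence $|P-Q|\leq2r$, and both points tend to $\zeta$.

At $Q$ we have $g(x_a)=Y$. At $P$ we have $g(x_a)\leq Ye^{(2-(\lambda-1)Y)/q}=o(Y)$, by \eqref{eq:parameters}. Using \eqref{eq:others} and \eqref{eq:depth}, we get $|f_k(Q)|\geq e^{-3}(Y-1)$ and $|f_k(P)|=o(Y)$. By Lemma \ref{lem:scheme},
\begin{equation}\label{eq:blowup}
|f(Q)-f(P)|\to\infty .
\end{equation}

\subsection{The distance from $P$ to $Q$}

\emph{We claim that, for large $k$,}
\begin{equation}\label{eq:claim}
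d(P,Q)\leq C|\xi_1-\xi_2|\qquad\forall d\in\{d_C,d_K,d_L,d_B,d_E\}.
\end{equation}
For $d_L$, and hence for $d_K$ and $d_C$, it suffices to use the disc $\xi\mapsto\iota(\xi,0,0)$. For the other two distances we check the hypotheses of Lemma \ref{lem:metrics}.

Consider the polynomials
\[
v_{\mu,j}=\frac{u_{a,\mu,j}}{(x-a)w}\qquad(l<\mu\leq2l,\quad0\leq j\leq K/Y).
\]
There are at least $lK/Y\geq N/(2Y)$ of them. The integers $\mu K+j$ are distinct and lie in $[N,3N]$, so the $v_{\mu,j}$ are orthogonal in $L^2(\Omega)$. Integrating first over $|w|<e^{-\varphi_k(x)}$ and using \eqref{eq:test}, we find $\|v_{\mu,j}\|^2_{L^2(\Omega)}\leq CY/N$. On $\iota(\Sigma)$, \eqref{eq:B} and \eqref{eq:depth} give $|u_{a,\mu,j}|\geq e^{-9}/2$. By Bessel's inequality,
\[
\mathcal K_\Omega\geq\sum_{\mu,j}\frac{|v_{\mu,j}|^2}{\|v_{\mu,j}\|_{L^2(\Omega)}^2}\geq\frac{cN^2}{Y^2|x-a|^2|w|^2}\qquad\text{on }\iota(\Sigma).
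\]
On the other hand, $\iota'$ is triangular and
\[
|\det\iota'|=\frac{m}{2(4n)^{n-2}}\cdot\frac{Y|x-a||w|}{N}.
\]
So part i of the lemma applies, and \eqref{eq:claim} holds for $d_B$.

Next, up to a constant factor of modulus one,
\[
u_{a,\mu,j}\circ\iota=\big((R_{a,j}e^{-j\Phi_a})\circ\iota\big)\cdot\exp\Big(\frac{\mu K+j}{N}(\tau-3)-\frac{jmY}{2K}(\xi-1)\Big).
\]
Take $\mu=l+1$, and $j=0$ or $j=j_1=\lfloor K/Y\rfloor$. Since $l\geq k$ and $K\geq kY$, we have $(\mu K+j)/N\to1$ and $j_1Y/K\to1$. By \eqref{eq:R}, the two resulting expressions converge uniformly on $\D^n$ to
\[
e^{\tau-3}\qquad\text{and}\qquad e^{\tau-3-m(\xi-1)/2},
\]
whose Jacobian with respect to $(\xi,\tau)$ is bounded away from zero. By \eqref{eq:test}, the map
\[
u=(3e^m)^{-1}(u_{a,l+1,0},\ y,\ u_{a,l+1,j_1})
\]
sends $\Omega$ into $\D^n$. By the convergence just noted, $|\det(u\circ\iota)'|\geq c$ on $\Sigma$ for large $k$. Part ii of the lemma gives \eqref{eq:claim} for $d_E$, and the claim is proved.

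Finally, $|\xi_1-\xi_2|\to2(q-1)/m$ by \eqref{eq:parameters}. Put $\alpha_0=2C(q-1)/m$, with $C$ as in \eqref{eq:claim}; this is $0$ when $p\leq2$. If $\alpha>\alpha_0$, then $P$ and $Q$ belong to $\A^d_\alpha(\zeta)$ for large $k$, and the theorem follows from \eqref{eq:blowup}. \qed

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

Write $\Pi(z)=|z_1z_2|^2+|z_1|^6+|z_2|^6$. As in Lemma \ref{lem:lacunary}, surface measure on the level sets of $|w|^2+\Pi(z)$ near the boundary is comparable to Lebesgue measure in the coordinates $(z,\arg w)$. Let $f_N=N^{1/6}z_2w^N$. Using $|w|^2\leq\exp(-|z_1z_2|^2-|z_2|^6)$ and integrating first in $z_1$, we get
\begin{equation}\label{eq:norm}
\|f_N\|_{H^p}^p\leq\frac{C_p}{N}\int_\C\big(N^{1/6}|z_2|\big)^pe^{-pN|z_2|^6/2}\,\frac{dA(z_2)}{|z_2|^2}=\frac{C_p'}{N}.
\end{equation}

Fix $\beta\in(0,1)$ with $2\artanh\beta<\alpha$. Let $E_N$ be the set of boundary points where each of the three terms of $\Pi$ is at most $\eps=\beta^6/(3N)$. Its projection to the $z$-space has volume $\pi^2\eps(1+\frac13\log\frac1\eps)$, so
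\begin{equation}\label{eq:EN}
\sigma(E_N)\geq c_\beta\frac{\log N}{N}.
\end{equation}

Let $\zeta=(z,w)\in E_N$ and $(z',w')=\zeta+N^{-1}\nu_\zeta$, with $N$ large. Since $\partial\Pi/\partial\overline z_j$ is a small nonnegative multiple of $z_j$, we have $|z_j'|\leq|z_j|$. Moreover,
\[
1-|w'|^2=\Pi(z)+\frac{2+o(1)}{N}\in\Big(\frac1N,\frac4N\Big),
\]
uniformly in $\zeta$. Hence the discs
\[
\xi\mapsto(\xi z'/\beta,\,w'),\qquad\xi\mapsto(0,\,\xi N^{-1/6},\,w')\qquad(\xi\in\D)
\]
lie in the domain, and they have the same center. Evaluating both at $\xi=\beta$, we see that the point $(0,\beta N^{-1/6},w')$ is within Kobayashi distance $2\artanh\beta<\alpha$ of $(z',w')$. At this point $|f_N|=\beta|w'|^N\geq e^{-3}\beta$. Thus $M_\alpha f_N\geq e^{-3}\beta$ on $E_N$. In view of \eqref{eq:norm} and \eqref{eq:EN}, no weak type bound can hold as $N\to\infty$. \qed

\begin{thebibliography}{NSW81}
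\bibitem[Mat97]{Mat}
Peter Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for which the $\overline\partial$-Neumann problem is not compact}, preprint, UCLA, 1997.
\end{thebibliography}

\end{document}
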